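# Weak complicial sets are preunivalent (∞,ω)-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gagna, Harpaz and Lanari proved that saturated 2-trivial complicial sets model (∞,2)-categories, and Loubaton extended this to all dimensions. We determine the homotopy theory of all weak complicial sets, with no saturation or triviality hypothesis. It is that of the Segal Θ-spaces whose identity maps are monomorphisms, and it is not equivalent to that of all Segal Θ-spaces. We deduce that every weak complicial set can be saturated without adding simplices, and we prove a conjecture of Gepner and Heine. We also extend the Gagna–Harpaz–Lanari Quillen equivalence to every dimension.

## 1. Results

### Previous work

Gagna, Harpaz and Lanari [GHL] constructed a Quillen equivalence between scaled simplicial sets and saturated 2-trivial complicial sets. Loubaton [Lo1] proved that saturated $n$-trivial complicial sets model $(\infty,n)$-categories for every $n\le\omega$. Ozornova and Rovelli [OR3] had constructed a comparison functor. At the other extreme, Verity [V1] identified strict complicial sets with strict ω-categories through the Roberts–Street nerve $N$.

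Verity's original model structure [V2] contains both extremes. The current version of [Lo1] also states that its $n$-trivial form models "non-complete $(\infty,n)$-categories". If this has its usual meaning, Segal $\Theta_n$-spaces with no further condition, then Proposition 1.1 shows that the statement needs correcting, and Theorem A is the correction. I compare here only with the statement in the introduction of [Lo1], which mentions no further condition.

### New results

Let $\mathrm{Seg}$ be the ∞-category of Segal Θ-spaces, or flagged (∞,ω)-categories [Re, AF]. These are the presheaves of spaces $X$ on Joyal's category Θ that send each spine decomposition
$$\theta=D_{i_0}\sqcup_{D_{j_1}}\cdots\sqcup_{D_{j_r}}D_{i_r}$$
to a limit. Put $X_m=X(D_m)$, and let $\varepsilon_m:D_m\to D_{m-1}$ collapse the top cell. An $m$-cell is an *identity* if its component meets the image of $X_{m-1}\to X_m$. Segal $\Theta_n$-spaces form the full subcategory $\mathrm{Seg}_n$ on which this map is invertible for all $m>n$.

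**Definition.** $X\in\mathrm{Seg}$ is *preunivalent* if every $X_{m-1}\to X_m$ is an inclusion of components. These objects form a full subcategory $\mathcal P$, and we put $\mathcal P_n=\mathcal P\cap\mathrm{Seg}_n$.

The name is borrowed from homotopy type theory. Strict ω-categories, which are the set-valued Segal Θ-spaces, are preunivalent. So are complete Segal Θ-spaces, which are the usual (∞,ω)-categories with inductive equivalences.

Let $\mathcal W$ be the ∞-category presented by Verity's model structure, and let $O_n$ be the $n$-th oriental.

**Theorem A.** *There is an equivalence $F:\mathcal W\to\mathcal P$ with $F\Delta^n=O_n$, whose inverse restricts to $N$ on strict ω-categories. For a weak complicial set $Y$:*

1. *$Y$ is $n$-trivial if and only if $FY\in\mathcal P_n$;*
2. *$Y$ is saturated if and only if $FY$ is complete.*

The proof uses neither [GHL] nor [Lo1], so it also gives a new proof of the saturated comparison. The preunivalence condition cannot be removed.

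**Proposition 1.1.** *For $1\le n\le\omega$, no functor $\mathcal P_n\to\mathrm{Seg}_n$ is an equivalence.*

*Proof.* In both categories the terminal object corepresents $X\mapsto X_0$. On $\mathrm{Seg}_n$ this functor preserves colimits, since it has the right adjoint $K\mapsto(\theta\mapsto K^{\mathrm{ob}\,\theta})$. In $\mathcal P_n$ we have $D_0\sqcup_{D_1}D_0\simeq D_0$, whereas the pushout of the spaces of objects is a circle. ∎

**Theorem B.** *Every weak complicial set $Y$ has a smallest enlargement $Y^\natural$ of its stratification that is a saturated weak complicial set. The map $Y\to Y^\natural$ is a fibrant replacement in the saturated model structure, and $FY^\natural$ is the completion of $FY$.*

To my knowledge, such re-markings were known only in special cases, notably 1-trivial complicial sets [Ri] and nerves of strict higher categories [OR2, Lo2].

**Theorem C.** *For $n\geq1$, the map $\Delta^n_t\to N(\tau_{n-1}O_n)$ is a weak equivalence in Verity's model structure. The reflection $\tau_{n-1}O_n$ into $(n-1)$-categories is the same in the strict, flagged and complete settings.*

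Gepner and Heine conjectured that this map is a local equivalence for complicial spaces [GH, Introduction and §3.4].

Finally, an *$n$-scaled simplicial set* is a simplicial set with a set of thin simplices in dimensions $2,\dots,n$, containing the degenerate ones. Let $\iota$ give it the minimal compatible stratification, and let $U$ be the forgetful right adjoint.

**Theorem D.** *For $2\le n\le\omega$, $n$-scaled simplicial sets have a model structure whose cofibrations are the monomorphisms and whose fibrant objects are the $UZ$ with $Z$ a saturated $n$-trivial weak complicial set. The adjunction $\iota\dashv U$ is a Quillen equivalence with the saturated $n$-trivial model structure.*

For $n=2$, the theorem of [GHL] identifies this with Lurie's model structure.

## 2. Conventions and quoted results

### Stratified sets

Simplicial sets carry the minimal stratification, and $\Delta^n_t$ is $\Delta^n$ with its top face thin. Write $\delta_k$ for the facet omitting $k$. A face is *$k$-admissible* if it contains $\{k-1,k,k+1\}\cap[n]$. In $\Delta^k[n]$ the $k$-admissible faces are thin. The *elementary anodyne maps* are:

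- the horn inclusions $\Lambda^k[n]\to\Delta^k[n]$, for $n\geq1$;
- the thinness extensions, for $n\ge2$, which mark $\delta_k$ once all other facets of $\Delta^k[n]$ are thin.

They generate the weakly saturated class of *anodyne* maps. A *weak complicial set* has the extension property for these maps. It is *$n$-trivial* if all simplices of dimension $>n$ are thin.

**(V)** [V2] The category $\mathrm{Strat}$ of stratified sets has a combinatorial model structure whose cofibrations are the monomorphisms and whose fibrant objects are the weak complicial sets. Anodyne maps are trivial cofibrations, and they are closed under pushout-product with monomorphisms.

We suppress the localization functor $\mathrm{Strat}\to\mathcal W$. Call a functor from stratified or simplicial sets to a cocomplete ∞-category *cellular* if it preserves coproducts, pushouts along monomorphisms, and transfinite composites of monomorphisms. The localization functor is cellular, since all objects are cofibrant.

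**Lemma 2.1.** *(a) A cellular functor on $\mathrm{Strat}$ that inverts the elementary anodyne maps descends to a colimit-preserving functor on $\mathcal W$.*

*(b) A cellular functor on simplicial sets is left Kan extended from $\Delta$.*

*Proof.* (a) The functor inverts anodyne maps, hence the projections $A\times\Delta^1_t\to A$, hence homotopy equivalences. Every object has an anodyne fibrant replacement, so all weak equivalences are inverted. Coproducts and pushouts in $\mathcal W$ are represented by coproducts and by pushouts along monomorphisms.

(b) The Kan extension is cellular, because the inclusion of simplicial sets in simplicial spaces is. Compare the two functors by skeletal induction. ∎

Call a map *entire* if it is bijective on simplices.

**Lemma 2.2.** *An entire map $i:A\to B$ is an epimorphism in $\mathcal W$. A map from $A$ to a weak complicial set $Y$ extends along $i$ strictly if and only if it extends in $\mathcal W$. Hence $Y$ has the extension property for $i$ if and only if it is $i$-local.*

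*Proof.* The map $i$ is a cofibration, $B\sqcup_AB=B$, and $Y$ is fibrant. ∎

In particular, thinness of a simplex of $Y$ depends only on its class in $\pi_0\mathrm{Map}_{\mathcal W}(\Delta^n,Y)$. Also, the $n$-trivial and saturated model structures [Ri, OR1] are the left Bousfield localizations of (V) at their defining entire maps.

**Lemma 2.3.** *Let $K\subset L$ be subcomplexes of a stratified simplex, with the induced markings, and let $v$ be a vertex. Suppose the faces of $L$ not in $K$ come in pairs $S$, $S\cup\{v\}$ with $v\notin S$. Suppose each such $S$ is not thin, and every face of $S\cup\{v\}$ containing $v$ and its neighbours in $S\cup\{v\}$ is thin. Then $K\to L$ is anodyne.*

*Proof.* Attach the pairs in order of dimension. Each attachment is a pushout of a horn inclusion at $v$. ∎

### Orientals

We write $x*_iy$ for the composite defined when $t_ix=s_iy$. In strict ω-categories we identify a cell with its identities.

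Let $\lambda\dashv\nu$ be Steiner's adjunction between strict ω-categories and augmented directed complexes [St1]. For a subcomplex $K$ of a simplex, put $O_K=\nu C_*K$, where $C_*$ denotes normalized chains. It is freely generated by the atoms $\langle S\rangle$ of the faces $S$ of $K$, and $\lambda O_K=C_*K$. Likewise $D_n=\nu\lambda D_n$.

A cell of $O_K$ is a table of nonnegative chains, and $*_i$ adds the entries of degree $>i$. For an $m$-cell $x$, let $[x]$ be its entry of degree $m$. *Whiskering* an $m$-cell by an $i$-cell $a$, with $1\le i\le m$, means composing with $a$ on either side by $*_{i-1}$. We use two classical facts.

**(S1)** [St1, Proposition 5.1, iterated] For $m\geq 1$, a non-identity $m$-cell of $O_K$ is a $*_{m-1}$-composite of cells, each obtained from one $m$-dimensional atom by repeated whiskering with cells of dimension $<m$.

**(S2)** [Str] For $n\geq1$, the top atom $o_n$ is the only non-identity $n$-cell of $O_n$. The top chains of its source and target are the sums of the odd and of the even facets.

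The $n$-simplices of $NC$ are the maps $O_n\to C$. Such a simplex is thin when it sends $o_n$ to an identity. The two substantial inputs to Theorem A are the following.

**(M)** (Maehara [Ma, Theorem 2.1]) The map $\Delta^n\to NO_n$ is anodyne.

**(C)** (Campion [Ca, Theorem C, in its flagged form]; see also [Ch]) Consider a pushout square of strict ω-categories that are free on torsion-free complexes. If two parallel sides are subcomplex inclusions and the other two are monomorphisms, then it is a pushout in $\mathrm{Seg}$.

We apply (C) only to subcomplexes of orientals and of objects of Θ, all of which are torsion-free. These squares are then also pushouts in $\mathcal P$.

## 3. Folding simplices into globes

Define the suspension $\Sigma A=(A\star\Delta^0)\sqcup_A\Delta^0$, as in [OR3]. It has two vertices. It has one further nondegenerate simplex $\Sigma x$ for each nondegenerate simplex $x$ of $A$, thin exactly when $x$ is.

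As a functor to bipointed stratified sets, Σ preserves colimits and monomorphisms. It sends an elementary anodyne map with indices $(k,n)$ to a pushout of the one with indices $(k,n+1)$. By Lemma 2.1 it descends to a colimit-preserving functor $\mathcal W\to\mathcal W_{\partial\Delta^1/}$. Put
$$G_n=\Sigma^n\Delta^0,\qquad \partial G_n=\Sigma^n\emptyset,\qquad G_n^t=\Sigma^{n-1}\Delta^1_t .$$
Suspending the two vertices of $\Delta^1$ makes $G_\bullet$ a coglobular object. Both maps $G_{n-1}\to G^t_n$ are anodyne. Let $q_n:\Delta^n\to G_n$ be the quotient map.

The next result is a homotopical version of the folding operations of [V1, St2]. It is also close in spirit to the moving lemma of [GHL].

**Proposition 3.1.** *There is a diagram in $\mathcal W$*
$$\begin{array}{ccccc}\partial G_n&\to&G_n&\to&G^t_n\\ \downarrow&&\ \downarrow{\scriptstyle\varphi_n}&&\downarrow\\ \partial\Delta^n&\to&\Delta^n&\to&\Delta^n_t\end{array}$$
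*in which both squares are pushouts and $q_n\varphi_n\simeq\mathrm{id}$. (Omit the right square if $n=0$.) Moreover, $\Sigma\Delta^{m-1}$ is a bipointed retract of $(\Delta^m;0,m)$ in $\mathcal W$.*

*Proof.* The cases $n\le1$ and $m=1$ are trivial. Fix $m\ge2$. For $0\le j<m$, let $\partial Q_j\to Q_j\to Q_j^t$ be obtained from $\partial\Delta^m\to\Delta^m\to\Delta^m_t$ by collapsing the face $\{0,\dots,j\}$ to a point. For $j=0$ this is the original sequence. For $j=m-1$ it is the suspension of the sequence for $\Delta^{m-1}$. We compare the sequences for $j-1$ and $j$, where $1\le j<m$.

Let $T$ be the simplex with vertices
$$0<\dots<j-1<j'<j<\dots<m.$$
Declare a face thin if it contains $j'$, $j$, and at least one of $j-1,j+1,j+2,\dots,m$. Let $A$ and $B$ be the facets omitting $j'$ and $j$ respectively. Both are minimally marked copies of $\Delta^m$. Let $H$ consist of all faces other than $T,A,B$, and let $E$ be the face $\{0,\dots,j-1,j',j\}$. We have three facts.

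1. The inclusions $H\cup A\to T$ and $H\cup B\to T$ are pushouts of horn inclusions, at $j$ and at $j'$.
2. Once one of $A,B$ is marked, marking the other is a pushout of a thinness extension, at $j$ or at $j'$. Indeed, the facets omitting $j+1$ and $j-1$ are thin.
3. The inclusion $\partial A\cup E\to H$ is anodyne. The missing faces are those containing $j'$ and a vertex $>j$, so Lemma 2.3 applies with $v=j$.

Sending $j'$ to $j-1$ defines a retraction $\partial A\cup E\to\partial A$. It preserves thinness, because the thin faces of $E$ contain both $j-1$ and $j'$. Compose it with $\partial A\to\partial Q_{j-1}$ and form
$$V=H\sqcup_{\partial A\cup E}\partial Q_{j-1},\qquad Z=T\sqcup_HV .$$
Let $Z^t$ be $Z$ with $A$ and $B$ marked. The face $\{0,\dots,j-1,j'\}$ of $B$ is constant in $V$. So $A$ and $B$ induce the upper and lower halves of a diagram
$$\begin{array}{ccccc}\partial Q_{j-1}&\to&Q_{j-1}&\to&Q^t_{j-1}\\ \downarrow&&\downarrow&&\downarrow\\ V&\to&Z&\to&Z^t\\ \uparrow&&\uparrow&&\uparrow\\ \partial Q_j&\to&Q_j&\to&Q^t_j .\end{array}$$
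By facts 1 and 2, all four squares are pushouts in $\mathcal W$. By fact 3, the first downward map is invertible in $\mathcal W$, and hence so are the other two. Thus the top row is a cobase change of the bottom row.

Sending $j'$ to $j$ defines a map $T\to\Delta^m\to Q_j$ that is constant on $E$. It induces a map $Z\to Q_j$, which is the quotient map on $Q_{j-1}$ and the identity on $Q_j$. So $Q_j\to Z\simeq Q_{j-1}$ is a section of the quotient map. All these maps preserve the vertices $0$ and $m$.

Composing over $j$ proves the last assertion. It also exhibits the sequence for $\Delta^m$ as a cobase change of the suspended sequence for $\Delta^{m-1}$. Apply $\Sigma^{n-m}$ and compose over $m=2,\dots,n$. ∎

**Corollary 3.2.** *The objects $G_n$ generate $\mathcal W$ under colimits.*

*Proof.* We have $G_n^t\simeq G_{n-1}$ and $\partial G_n=G_{n-1}\sqcup_{\partial G_{n-1}}G_{n-1}$. Every stratified set is built by attaching the maps $\partial\Delta^n\to\Delta^n$ and $\Delta^n\to\Delta^n_t$. Now apply Proposition 3.1. ∎

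For $\theta\in\Theta$, let $S_\theta\in\mathcal W$ be the colimit of the spine diagram of θ with each $D_k$ replaced by $G_k$. The next statement is a complicial analogue of the fact that objects of Θ are retracts of orientals [GH].

**Corollary 3.3.** *Each $S_\theta$ is a retract of a simplex in $\mathcal W$.*

*Proof.* The objects of Θ are generated from $D_0$ by suspension and wedge, and $\theta\mapsto S_\theta$ respects both operations. So it suffices to show that the bipointed retracts of the simplices $(\Delta^n;0,n)$ are closed under both. For suspension, use Proposition 3.1.

For wedges, mark those faces of $\Delta^{a+b}$ that contain $a$, a smaller vertex and a larger vertex. By Lemma 2.3 with $v=a$, the inclusion of $\Delta^a\vee\Delta^b$ in this stratified set is anodyne. It factors through the unmarked $\Delta^{a+b}$. So $\Delta^a\vee\Delta^b$ is a bipointed retract of $\Delta^{a+b}$. ∎

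## 4. The realization functor

The category $\mathcal P$ is the localization of $\mathrm{Seg}$ at the codiagonals of the maps $\varepsilon_m$. So it is presentable, and each $\varepsilon_m$ is an epimorphism in it.

Let $K\mapsto|K|\in\mathcal P$ be the left Kan extension of $O_\bullet$ to simplicial sets. It is cellular. By (C), adding a $d$-face to a subcomplex $K$ of a simplex changes $O_K$ by a pushout of $\partial D_d\to D_d$. By pushout cancellation, this is also a pushout of $O_{\partial\Delta^d}\to O_d$. Induction on the dimension and the number of faces gives $|K|\simeq O_K$ for all such $K$.

For a stratified set $A$ with underlying simplicial set $A^\flat$, define $FA$ by requiring
$$\mathrm{Map}(FA,X)\subset\mathrm{Map}(|A^\flat|,X)$$
to consist of the maps that send the top atom of each thin simplex to an identity. This subfunctor is corepresentable: take the pushout of $|A^\flat|$ along one epimorphism $\varepsilon_m$ for each thin $m$-simplex. Degenerate simplices impose no condition, so $FK=|K|$ for simplicial sets $K$.

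A simplex in a colimit of stratified sets is thin exactly when it is the image of a thin simplex. Hence $F$ is cellular.

**Lemma 4.1.** *(a) Let $f:O_K\to X$ be a map in $\mathcal P$, and let $x$ be an $m$-cell with $m\ge1$. If $f$ sends the atoms of all faces in $[x]$ to identities, then $f(x)$ is an identity.*

*(b) Let $C'\subset C$ be strict ω-categories. Let $w$ be an $m$-cell of $C$ with boundary in $C'$, and let $w'$ be its whiskering by an $i$-cell $a$ of $C'$. Suppose given a map of arrows $(C'\to C)\to(R\to R')$ in $\mathcal P$ that sends $a$ to an identity of $R$. Then $w$ and $w'$ induce homotopic maps of arrows*
$$(\partial D_m\to D_m)\longrightarrow(R\to R').$$

*Proof.* (a) A composable pair of identity $m$-cells $D_m\sqcup_{D_j}D_m\to X$ factors through $D_{m-1}\sqcup_{D_j}D_{m-1}$. So its composite is an identity. Now use (S1).

(b) Put $J'=D_i\sqcup_{D_{i-1}}\partial D_m$ and $J=D_i\sqcup_{D_{i-1}}D_m$. By (C), these strict pushouts are pushouts in $\mathcal P$. Both maps of arrows factor through the map $(J'\to J)\to(R\to R')$ defined by $(a,w)$.

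Since $a$ becomes an identity, that map factors through the cobase change of $J'\to J$ along $\varepsilon_i$, which is $\partial D_m\to D_m$. By the strict unit law, both resulting endomorphisms of $\partial D_m\to D_m$ are the identity. ∎

The next lemma is a form of the computation behind horn filling in strict nerves; compare [St2].

**Lemma 4.2.** *Let $w$ be an $(n-1)$-cell of $O_n$ such that $\delta_k$ occurs in $[w]$. Then $w$ is obtained from $\langle\delta_k\rangle$ by repeated whiskering with cells $a$ for which all faces in $[a]$ are $k$-admissible.*

*Proof.* For $n=1$ there is nothing to prove. Otherwise (S1) gives a sequence of whiskerings from $\langle\delta_k\rangle$ to $w$.

Let $\sigma:O_n\to O_{n-1}$ be the degeneracy that identifies $k$ with one of its neighbours. It sends $\delta_k$ to the top face. So it sends every cell of the sequence to a non-identity $(n-1)$-cell, which must be $o_{n-1}$ by (S2).

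By additivity of the table entries, $\sigma[a]=0$ for each whisker $a$. Since $[a]$ is nonnegative, σ collapses every face in it. So these faces contain $k$ and the chosen neighbour. This holds for each neighbour of $k$. ∎

**Proposition 4.3.** *$F$ inverts the elementary anodyne maps.*

*Proof.* Let $w$ be whichever of the source and target of $o_n$ involves $\delta_k$, and let $v$ be the other. Write $O_\Lambda\subset O_\partial\subset O_n$ for the subcategories given by the horn and the boundary. Then $O_\Lambda$ contains $v$, all cells of dimension $\le n-2$, and the whiskers of Lemma 4.2.

*Horns.* Put $R=F\Lambda^k[n]$ and $R'=R\sqcup_{O_\Lambda}O_\partial$. By (C), the atom $\langle\delta_k\rangle$ exhibits $R'$ as $R\sqcup_{\partial D_{n-1}}D_{n-1}$. The whiskers become identities in $R$, by Lemma 4.1(a). By Lemma 4.1(b), the cell $w$ also exhibits $R'$ as such a pushout.

The cells $v$ and $w$ are parallel, and $v$ comes from $R$. So the boundary of $o_n$ gives
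$$R'\simeq R\sqcup_{D_{n-1}}\partial D_n,$$
glued along $v$. Using (C) again,
$$F\Delta^k[n]\simeq R'\sqcup_{\partial D_n}D_n\sqcup_{D_n}D_{n-1}\simeq R\sqcup_{D_{n-1}}D_{n-1}\simeq R .$$

*Thinness extensions.* Let $f:O_n\to X$ send the $k$-admissible faces and all facets except $\delta_k$ to identities. We must show that $f\langle\delta_k\rangle$ is an identity. The cell $f(v)$ is an identity by Lemma 4.1(a). Since $f(o_n)$ is an identity, $f(v)\simeq f(w)$ in $X_{n-1}$. Finally $f(w)\simeq f\langle\delta_k\rangle$ by Lemmas 4.1 and 4.2. ∎

So $F$ descends to a colimit-preserving functor $\mathcal W\to\mathcal P$. Let $\mathcal N$ be its right adjoint and η the unit.

For strict $C$, the definition of $F$ gives $\mathrm{Map}(FA,C)=\mathrm{Hom}(A,NC)$. Thus $\mathrm{Hom}(-,NC)$ inverts weak equivalences. It follows that $NC$ is fibrant and that $\mathrm{Map}_{\mathcal W}(A,NC)\simeq\mathrm{Hom}(A,NC)$. Hence $\mathcal NC\simeq NC$. In particular, $\eta_{\Delta^n}$ is the map in (M), so it is invertible.

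## 5. $F$ is an equivalence

**Step 1: globes.** By Proposition 3.1, $FG_n$ is a retract of $O_n$. So it is a strict ω-category, and $FG_n\cong\nu\lambda FG_n$. Comparing corepresented functors gives $\lambda FG_n=C_*G_n$.

In the normalized chains of a suspension, $d\Sigma x=\Sigma dx$ when $\dim x>0$. When $\dim x=0$, $d\Sigma x$ is the last vertex minus the first. Hence $C_*G_\bullet\cong\lambda D_\bullet$, and so $FG_\bullet\cong D_\bullet$ as coglobular objects.

It follows that $FS_\theta\simeq\theta$. Also $F$ sends $G_n\to G_n^t$ to $\varepsilon_n$, since the image is a map $D_n\to D_{n-1}$ that restricts to the identity on the source.

**Step 2: a right inverse.** Let $\mathcal A\subset\mathcal W$ be the full subcategory on which η is invertible. It contains the simplices and is closed under retracts. By Corollary 3.3 it contains every $S_\theta$, and in particular $G_n$ and $G_n^t$.

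The functors $F$ and $\mathcal N$ restrict to inverse equivalences between $\mathcal A$ and a full subcategory of $\mathcal P$. By Step 1, that subcategory contains Θ. Therefore $\mathcal N|_\Theta$ sends the spine cocone of θ to the colimit cocone defining $S_\theta$. It also sends $\varepsilon_n$ to $G_n\to G_n^t$, which is an epimorphism by Lemma 2.2.

By the universal property of the localization $\mathcal P$, the functor $\mathcal N|_\Theta$ extends to a colimit-preserving functor $\Gamma:\mathcal P\to\mathcal W$. We have $F\Gamma\simeq\mathrm{id}$, since both functors preserve colimits and they agree on Θ.

The functor Γ is left Kan extended from Θ, so there is a transformation $\Gamma\to\mathcal N$ that is invertible on Θ. This gives maps
$$\beta_A:\Gamma FA\to\mathcal NFA\simeq A,$$
natural in $A\in\mathcal A$ and invertible for $A=G_n$.

**Step 3: a transformation $\alpha:\Gamma F\to\mathrm{id}$.** By Lemma 2.1(b), the maps $\beta_{\Delta^n}$ extend to maps $\alpha_K:\Gamma FK\to K$, natural in simplicial sets $K$. For a stratified set $A$, we claim that the composite
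$$\Gamma FA^\flat\to A^\flat\to A$$
factors through the epimorphism $\Gamma FA^\flat\to\Gamma FA$.

Since $A^\flat\to A$ is a pushout of a coproduct of maps $\Delta^n\to\Delta^n_t$, we may take $A=\Delta^n_t$. By Proposition 3.1, it suffices to show that
$$\Gamma FG_n\xrightarrow{\Gamma F\varphi_n}\Gamma F\Delta^n\xrightarrow{\ \beta\ }\Delta^n\to\Delta^n_t$$
factors through $\Gamma FG^t_n$. By naturality of β, this map is the composite
$$\Gamma FG_n\to\Gamma FG_n^t\xrightarrow{\ \beta\ }G_n^t\to\Delta^n_t .$$
This proves the claim.

The factorizations are automatically natural. Indeed, the natural map $A\to A\sqcup_{\Gamma FA^\flat}\Gamma FA$ is objectwise an epimorphism with a retraction, so it is invertible. We obtain α on $\mathrm{Strat}$. It descends to $\mathcal W$ because $\mathrm{Strat}\to\mathcal W$ is a localization.

**Step 4: α is invertible.** By naturality and $q_n\varphi_n\simeq\mathrm{id}$,
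$$\alpha_{G_n}\simeq q_n\circ\alpha_{\Delta^n}\circ\Gamma F\varphi_n\simeq q_n\circ\beta_{\Delta^n}\circ\Gamma F\varphi_n\simeq\beta_{G_n}.$$
So α is invertible on each $G_n$, and hence everywhere by Corollary 3.2. Thus $F$ is an equivalence, with inverse $\mathcal N$. ∎

## 6. Triviality and saturation

Let $Y$ be a weak complicial set and put $X=FY$. By Lemma 2.2 and §5, a simplex of $Y$ is thin exactly when its top cell in $X$ is an identity.

**Proof of Theorem A(1).** The maps $\Delta^m\to\Delta^m_t$ and $G_m\to G^t_m$ are cobase changes of each other, along $q_m$ and $\varphi_m$. So $Y$ is local for the first exactly when $X$ is local for $\varepsilon_m$. ∎

Let $\Delta^3_1$ be $\Delta^3$ with all faces of dimension $\ge2$ thin. Obtain $\Delta^3_{\rm eq}$ by also marking the edges $02$ and $13$, and obtain $\Delta^3_\sharp$ by marking all edges. Then $Y$ is *saturated* if it has the extension property for
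$$\Delta^a\star\Delta^3_{\rm eq}\star\Delta^b\to\Delta^a\star\Delta^3_\sharp\star\Delta^b\qquad(a,b\ge-1).$$
The paper [GHL] uses only $a=-1$. The proof below shows that this gives the same notion.

Completeness of $X$ means that each Segal space $X(\Sigma^{m-1}[\bullet])$ is complete [Re]. For $X\in\mathcal P$ this is equivalent to the following condition.

$(\ast)$ If $f,g,h$ are composable $m$-cells and $f*_{m-1}g$ and $g*_{m-1}h$ are identities, then $g$ is an identity.

**Proof of Theorem A(2).** *Saturation with $a=-1$ implies $(\ast)$.* The inclusion of the spine in $\Delta^3_1$ is anodyne, by two applications of Lemma 2.3 and one thinness extension. Hence $F\Sigma^{m-1}\Delta^3_1\simeq\Sigma^{m-1}[3]$. The suspended edge $ij$ corresponds to the unique $m$-cell from $i$ to $j$.

A triple as in $(\ast)$ is therefore represented by a map $\Sigma^{m-1}\Delta^3_{\rm eq}\to Y$. Precompose it with the quotient map from $\Delta^3_{\rm eq}\star\Delta^{m-2}$. Saturation shows that the suspended edge $12$ is thin. So $g$ is an identity.

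*$(\ast)$ implies saturation.* Take a map $\Delta^a\star\Delta^3_{\rm eq}\star\Delta^b\to Y$ and put $m=a+b+3$. Let $x_{ij}\in X_m$ be the top cell of $\Delta^a\star\{i,j\}\star\Delta^b$. By induction on $a+b$, every face with at least two vertices in $\Delta^3$ is thin in $Y$, except possibly these six. We must show that each $x_{ij}$ is an identity.

For $i<j<l$, consider the thin $(m+1)$-simplex $\Delta^a\star\{i,j,l\}\star\Delta^b$. One side of its top atom involves the facet omitting $j$. By Lemmas 4.1 and 4.2, the image of that side is equivalent to $x_{il}$ in $X_m$.

By (S1), the other side is a composite $w'*_{m-1}w''$ in which one factor involves the facet omitting $i$ and the other involves the facet omitting $l$. Apply Lemma 4.2 to the factor involving the facet omitting $i$. The faces in its whiskers contain both $i$ and $j$, and none is the facet omitting $l$. So they are thin in $Y$, and the image of this factor is equivalent to $x_{jl}$. Likewise, the image of the other factor is equivalent to $x_{ij}$.

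Thus, up to paths in $X_m$, the cell $x_{il}$ is a $*_{m-1}$-composite of $x_{ij}$ and $x_{jl}$. The order of the factors does not depend on $(i,j,l)$, because we can choose the decomposition once in $O_{m+1}$.

Now $x_{02}$ and $x_{13}$ are identities, so $(\ast)$ shows that $x_{12}$ is one. Composing with an identity does not change the component of a cell. Hence $x_{01}$, $x_{23}$ and then $x_{03}$ are identities. ∎

This completes the proof of Theorem A.

## 7. Proof of Theorem B

Call a map in $\mathrm{Seg}$ *surjective* if every square from any $\partial D_m\to D_m$ to it has a filler. Equivalently, it is surjective on components of objects and induces surjective maps on all hom objects. We need a standard property of the completion functor $L$.

**Lemma 7.1.** *The map $X\to LX$ is surjective.*

*Proof.* First let $X\in\mathrm{Seg}_n$ with $n$ finite, and induct on $n$. The case $n=0$ is trivial. By [Ha], we may regard $X$ as a Segal simplicial object in $\mathrm{Seg}_{n-1}$ whose object of objects is a space. Its completion is formed in two steps.

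First, complete each simplicial level. Completion preserves finite products [Re] and is computed fibrewise over a space. So the result is a Segal object with the same objects and with hom objects $L(X(x,y))$. This step is surjective by induction.

Second, complete the resulting Segal object in $(\infty,n-1)$-categories. By [Lu, Theorem 1.2.13], this step is surjective on components of objects and an equivalence on hom objects.

A general $X$ is the sequential colimit of its coreflections $X^{(n)}\in\mathrm{Seg}_n$. These coreflections preserve complete objects, so completion in $\mathrm{Seg}_n$ agrees with completion in $\mathrm{Seg}$. Segal objects and complete objects are closed under filtered colimits of presheaves, so $LX=\operatorname{colim}LX^{(n)}$. The claim follows because $\partial D_m$ and $D_m$ are compact. ∎

Choose a trivial cofibration $Y\to Y'$ in the saturated model structure, with $Y'$ fibrant. By Theorem A, $FY\to FY'$ is the completion map. Factor $Y\to Y'$ in Verity's model structure as a trivial cofibration $i:Y\to Z$ followed by a fibration $p:Z\to Y'$. Let $Y^\natural$ and $Z^\natural$ carry the stratifications pulled back from $Y'$.

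By (C), $F(\partial\Delta^m\to\Delta^m)$ is a cobase change of $\partial D_m\to D_m$. So Lemma 7.1 shows that every square from $\partial\Delta^m\to\Delta^m$ to $p$ has a filler in $\mathcal W$. Since $p$ is a fibration between fibrant objects, the square has a strict filler. Hence $Z^\natural\to Y'$ is a trivial fibration, and $Z^\natural$ is a saturated weak complicial set.

Since $Y$ is fibrant, $i$ has a retraction $r$, and $pir\simeq p$ in $\mathcal W$. By Lemma 2.2, these two maps pull back the same stratification. So $r$ is a stratified map $Z^\natural\to Y^\natural$. Thus $Y^\natural$ is a retract of $Z^\natural$, and it is a saturated weak complicial set.

Every map from $Y$ to a saturated weak complicial set extends to $Y'$, and hence to $Y^\natural$. This proves minimality. By Lemma 2.2, it also shows that $Y\to Y^\natural$ is a weak equivalence in the saturated model structure. ∎

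## 8. Proof of Theorem C

The case $n=1$ is the equivalence $\Delta^1_t\to\Delta^0$. Let $n\ge2$ and $o=o_n$. Let $D\subset O_n$ be the image of the monomorphism $o:D_n\to O_n$, and put $\Omega=\{s_{n-1}o,\ t_{n-1}o,\ o\}$. Fact (S2) has two consequences.

**(a)** If $s_jx$ or $t_jx$ lies in Ω, then so does $x$. Indeed, $j\ge n-1$, and either $x=o$ or $x$ is its own $j$-boundary.

**(b)** If $t_jx=s_lo$ with $l\le n-2$ and $l\le j$, then $x=s_lo$. Indeed, $x*_lo$ is defined and must equal $o$, so $x$ has no entries above degree $l$. The dual statement also holds.

So identifying the three cells of Ω gives a strict ω-category $\bar O$, in which the image of $D$ is $D_{n-1}$.

Consider a map $\theta\to\bar O$ with $\theta\in\Theta$. If no globe of the spine goes to the class Ω, then by (a) the map lifts uniquely to $O_n$. Suppose some globe does go to Ω. Moving along the spine and using (a) and (b), every earlier globe goes to Ω or to some $s_lo$, and every later globe goes to Ω or to some $t_lo$. So the map factors through $D_{n-1}$.

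Hence $\bar O=O_n\sqcup_{D_n}D_{n-1}$ as presheaves of sets on Θ. This is a pushout along a monomorphism, so it is also a pushout of presheaves of spaces.

The category $\bar O$ is an $(n-1)$-category. It is complete, because a composite of $m$-cells in it is an identity only if both factors are. Therefore $\bar O=\tau_{n-1}O_n$ in all three settings, and $\bar O=F\Delta^n_t$. The map $\Delta^n_t\to N\bar O$ is now the unit η, which is invertible by Theorem A. ∎

## 9. Proof of Theorem D

Here $\mathrm{Strat}$ carries the saturated $n$-trivial model structure. Let $I$ be $\Delta^3$ with each of the edges $02$ and $13$ collapsed to a point. Call an edge of an $n$-scaled set $X$ *reversible* if it is the edge $12$ of a map $I\to X$ that sends all simplices of dimensions $2,\dots,n$ to thin simplices.

For fibrant $Z$, the reversible edges of $UZ$ are exactly the thin edges. Reversible edges are thin by saturation. Conversely, the simplices whose positive-dimensional faces are all thin form a Kan complex, and $\Delta^{\{1,2\}}\to I$ is a monomorphism between weakly contractible simplicial sets. Lemma 2.2 now gives:

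$(\dagger)$ An entire map $\iota X\to A$ that marks only reversible edges and simplices of dimension $>n$ is a weak equivalence.

Declare $f$ to be a weak equivalence when $\iota f$ is one. The functor ι preserves colimits and monomorphisms, and its target is combinatorial. By Smith's theorem [Be, Theorem 1.7], the model structure exists provided every $p:X\to X'$ with the right lifting property against monomorphisms is a weak equivalence.

The fibres of such a $p$ are contractible Kan complexes in which all simplices of dimensions $2,\dots,n$ are thin. So edges lying over degenerate edges are reversible. Pulling back the stratification of $\iota X'$ therefore factors $\iota p$ as a map of type $(\dagger)$ followed by a trivial fibration. Thus the model structure exists, and ι is left Quillen.

The functor ι reflects weak equivalences, and the counit $\iota UZ\to Z$ is of type $(\dagger)$ for fibrant $Z$. So $\iota\dashv U$ is a Quillen equivalence.

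Each such $UZ$ is fibrant. Conversely, let $X$ be fibrant, and choose a trivial cofibration $\iota X\to Z$ with $Z$ fibrant. Then $X\to UZ$ is a trivial cofibration, so it has a retraction. The resulting idempotent of $UZ$ preserves reversible edges, so it is an idempotent of $Z$. Its image $Z'$ is fibrant, and $UZ'\cong X$. ∎
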